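\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\title{Meromorphic solutions of the Kuramoto--Sivashinsky traveling wave equation with arbitrary meromorphic coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}
\def\C{{\bf C}}
\def\bC{{\bf\overline{C}}}
\def\bK{\overline{K}}
\def\D{{\mathcal D}}
\def\wt{\operatorname{wt}}
\def\ord{\operatorname{ord}}
\def\gap{\vspace{.1in}}
\begin{document}
\maketitle

\begin{abstract}
We study the equation
$$\nu w'''+bw''+\mu w'+w^2/2+A=0$$
whose coefficients are arbitrary meromorphic functions. Apart from an absolutely bounded number of exceptions, its meromorphic solutions form a single family, which is rational or elliptic in its parameter. Nothing is assumed about the growth of the solutions or of the coefficients. The case of constant coefficients gives Eremenko's theorem. For constant $\nu,b,\mu$ we find all non-constant $A$ for which there are infinitely many meromorphic solutions: there are exactly four cases. The proof combines Nevanlinna theory with an interpolation determinant.
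\end{abstract}

Waves of the form $u=v+w(z)$, $z=x-vt$, for the Kuramoto--Sivashinsky equation
$$u_t+\nu u_{xxxx}+bu_{xxx}+\mu u_{xx}+uu_x=0$$
are described by
\begin{equation}\label{1}
\nu w'''+bw''+\mu w'+w^2/2+A=0,\qquad \nu\not\equiv0 .
\end{equation}
A source that moves with the wave makes $A$ a function of $z$. In this paper all four coefficients of (\ref{1}) may be functions of $z$. The word ``meromorphic'' always refers to the whole plane $\C$.

For constant coefficients, explicit solutions were found by Kuramoto and Tsuzuki \cite{KT} and by Kudryashov \cite{Ku}; see also \cite{CM,Hone}. Eremenko \cite{E} proved that the list is complete. Every meromorphic solution belongs to the class $W$ of elliptic functions, rational functions of $e^{az}$ and rational functions of $z$, and the non-constant ones are translates of each other. His method has been applied to many autonomous equations \cite{CMNW}. For Briot--Bouquet equations of higher order, the corresponding problem was solved in \cite{ELN} for solutions with poles, and recently in \cite{ENZ,Ma} for entire solutions.

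The argument of \cite{E} obtains a period from two poles, so it needs constant coefficients. For non-autonomous equations one usually considers only admissible solutions, that is, those which grow faster than the coefficients. Halburd and Wang \cite{HW} treated Hayman's equation in this way. Without admissibility, an individual solution cannot be described, since every meromorphic $w$ satisfies (\ref{1}) with a suitable $A$. One can still ask about the set of all solutions. For equations of first order, the size of this set was studied in \cite{GL,E98} under restrictions on the coefficients, and its finiteness for arbitrary meromorphic coefficients was posed as Question 6.1 in \cite{Gu}. We know of no earlier result of this kind for (\ref{1}).
\gap

\noindent
{\bf Theorem 1.} {\em Let $\nu\not\equiv0$, $b$, $\mu$ and $A$ be meromorphic functions. Either $(\ref{1})$ has at most $10^{27}$ meromorphic solutions, or it has a family of solutions of one of the forms
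\begin{align*}
{\rm(i)}\quad w_c&=f_0+\frac{f_1}{h-c}+\frac{f_2}{(h-c)^2}+\frac{f_3}{(h-c)^3},&&c\in\bC,\\
{\rm(ii)}\quad w_c&=f_0+f_2\,\wp(h-c)+f_3\,\wp'(h-c),&&c\in\C,
\end{align*}
and at most $10^{27}$ meromorphic solutions outside this family. Here $h$ and $f_j$ are meromorphic functions independent of $c$, $h$ is not constant, and $f_3\not\equiv0$. In {\rm(ii)}, $h$ is entire and $\wp$ is a Weierstrass elliptic function.}
\gap

Both forms occur with every $h$ allowed by the theorem. To see this, compose $120(z-c)^{-3}$, or Kudryashov's elliptic solution, with $h$. Exceptional solutions cannot be excluded either. If $L(w)$ denotes the linear part of (\ref{1}) and $u\not\equiv0$ is any meromorphic function, then the two functions $-L(u)/u\pm u/2$ satisfy (\ref{1}) with the same $A$. The number $10^{27}$ is crude; what matters is that it does not depend on the equation.

When only $A$ varies, the families can be listed.
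\gap

\noindent
{\bf Theorem 2.} {\em Let $\nu\ne0$, $b$, $\mu$ be constants, and $A$ a non-constant meromorphic function. Then $(\ref{1})$ has more than $10^{27}$ meromorphic solutions if and only if
$$b=\nu\lambda b_0,\qquad\mu=\nu\lambda^2\mu_0,\qquad A=\nu^2\lambda^6\left(1080\,g_3e^{6\lambda z}-\delta^2/2\right),$$
where $\lambda$ and $g_3$ are non-zero constants and $(\kappa,b_0,\mu_0,\delta)$ is one of
$$(-1,-16,73,-90),\quad(0,-12,47,-60),\quad(2,-4,1,6),\quad(3,0,-19,30).$$
The family of Theorem 1 is then
$$w_c=\nu\lambda^3\left(\delta-60e^{3\lambda z}\wp'(e^{\lambda z}-c)-60\kappa e^{2\lambda z}\wp(e^{\lambda z}-c)\right),$$
where $\wp$ has invariants $0$ and $g_3$.}
\gap

These solutions have infinite order. They resemble the known solutions of Fisher's equation \cite{AZ}, and as $g_3\to0$ they degenerate to waves from \cite{KT,Ku}.

For constant $A$, the proof of Theorem 2 shows that the non-constant members of the family are the translates of one function of the class $W$. A non-constant solution has infinitely many translates, so one of them lies in the family. In this way we recover the result of \cite{E} quoted above.

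As in \cite{E}, we start from the uniqueness of the Laurent series with a pole. We use it to build a determinant from many solutions at once. This determinant turns out to be entire and to have small characteristic, whatever the coefficients are, and this forces it to vanish. Determinants of this type come from Diophantine approximation \cite{BP,La}. Auxiliary differential polynomials whose poles cancel are used in \cite{HW,MC}. The standard results that we need are stated in the Appendix.
\gap

{\em Proof of Theorem 1}. Let $K$ be the field of meromorphic functions. A substitution $w\mapsto-2\nu w+f$ with $f\in K$ preserves the forms (i) and (ii), and brings (\ref{1}) to
\begin{equation}\label{2}
w'''=w^2+a_1w''+a_2w'+a_6,\qquad a_i\in K.
\end{equation}
From now on a solution means a solution in $K$. Give the variables $x_0,x_1,x_2$ the weights $3,4,5$, and give $a_i^{(l)}$ the weight $i+l$. A polynomial is isobaric if all its terms have the same weight. Write $F[w]=F(w,w',w'')$, and put $M=10^7$. Steps 1--5 prove the following.
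\gap

\noindent
{\bf Proposition.} {\em There is a non-zero $F\in K[x_0,x_1,x_2]$ of weight at most $M$ such that $F[w]=0$ for all solutions $w$.}
\gap

{\em Step 1. The determinant.} Extend the differentiation to formal Laurent series $K((s))$ by $s'=1$, and substitute $\phi=\sum_{j\ge0}c_js^{j-3}$, $c_0\neq0$, into (\ref{2}). We get $c_0=-60$. In the equation for $c_j$, $j\geq1$, this unknown has the coefficient
\begin{equation}\label{ind}
(j-3)(j-4)(j-5)+120=(j+1)(j^2-13j+60)\ne0 .
\end{equation}
So there is exactly one such solution $\phi$, and $c_j$ is an isobaric polynomial of weight $j$ in the $a_i^{(l)}$. Let $\ell_j(F)$ be the coefficient of $s^{-j}$ in $F[\phi]$. For a monomial $X$, the coefficient $\ell_j(X)$ is isobaric of weight $\wt X-j$, and it is zero if $j>\wt X$.

Let $N_k$ be the number of monomials of weight at most $k$. Put $N=N_M$, and let $\Omega$ be the sum of the weights of these $N$ monomials. Comparison with the volume of a simplex, and summation by parts, give
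\begin{equation}\label{count}
N_k\ge k^3/360,\qquad\Omega=\sum_{k=0}^{M-1}(N-N_k).
\end{equation}
Regard $\ell_0,\dots,\ell_M$ as $K$-linear forms on the polynomials of weight at most $M$. Choose a basis $\ell_j$, $j\in J$, of their span.

Suppose that the Proposition is false. Then the forms $F\mapsto F[w]$ span the dual space. So we can complete the $\ell_j$, $j\in J$, to a basis by using solutions $w_1,\dots,w_n$, where $n\ge N-M-1$. Let $\Delta\not\equiv0$ be the determinant with columns indexed by the $N$ monomials $X$, and with rows
$$\bigl(\ell_j(X)\bigr)_X,\ j\in J,\qquad\bigl(X[w_i]\bigr)_X,\ 1\le i\le n .$$
We call the last $n$ rows the solution rows. Put $\mathcal G=\{a_1,a_2,a_6,w_1,\dots,w_n\}$.

Fix $z_0\in\C$ and put $t=z-z_0$. We call $z_0$ {\em regular} if all $a_i$ are holomorphic at $z_0$. We call it {\em Fuchsian} if it is not regular but all $t^ia_i$ are holomorphic, and {\em irregular} otherwise.
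\gap

{\em Step 2. At a regular point $\Delta$ is holomorphic, and it vanishes if some $w_i$ has a pole there.}

By (\ref{ind}), equation (\ref{2}) has only one solution in $\C((t))$ with a pole. It is obtained from $\phi$ by putting $s=t$ and expanding the $c_j$ in Taylor series. So at most one $w_i$ has a pole at $z_0$, and for this solution
$$X[w_i]=\sum_{j=0}^Mt^{-j}\ell_j(X)+O(t).$$
The sum is a $K$-linear combination of the rows $\ell_j$, $j\in J$. After we subtract it, this row is $O(t)$. All other rows are holomorphic.
\gap

{\em Step 3. At a Fuchsian point $\Delta$ is holomorphic and vanishes.}

A solution has a pole of order at most $3$, since otherwise $w^2$ dominates the other terms of (\ref{2}). Write $t^3w=\sum_{k\ge0}y_kt^k$ and $\alpha_i=\lim_{t\to0}t^ia_i$, and put
$$Q(k)=(k-3)(k-4)(k-5)-\alpha_1(k-3)(k-4)-\alpha_2(k-3).$$
Then $y_0^2-Q(0)y_0+\alpha_6=0$, and for $k\ge1$
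\begin{equation}\label{rec}
\Pi(k)y_k=\sum_{0<i<k}y_iy_{k-i}+\Lambda_k,\qquad\Pi=Q-2y_0 .
\end{equation}
Here $\Lambda_k$ is a linear combination of $1,y_0,\dots,y_{k-1}$ whose coefficients do not depend on the solution. According to the value of $y_0$, the solutions fall into at most two classes. If there are two, the values of $\Pi(0)$ for them are opposite. Hence $\Pi$ has three positive integer roots for at most one class.

Fix a class. Let $\rho_1<\rho_2<\dots$ be the positive integer roots of $\Pi$, and give the parameter $\xi_i=y_{\rho_i}$ the weight $\rho_i$. Using (\ref{rec}) for the remaining $k$, we express $y_k$ as a polynomial $Y_k(\xi)$ of weight at most $k$. At $k=\rho_i$, formula (\ref{rec}) gives a condition $G_i(\xi)=0$ of weight at most $\rho_i$. We claim:
\gap

{\em If there are three roots and $\rho_1\rho_2\rho_3\le60$, then some $G_i$ is a non-zero polynomial.}
\gap

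Let $\hat Y_k$ and $\hat G_i$ be the parts of weight exactly $k$ and $\rho_i$. They obey the same recurrence with $\Lambda_k$ omitted, and $\hat Y_k=0$ for $0<k<\rho_1$. The following cases exhaust the triples with product at most $60$.

a) $\rho_1$ divides $\rho_2$. Put $\xi_1=1$. Since $\Pi>0$ on $(\rho_1,\rho_2)$, the $\hat Y_k$ with $0<k<\rho_2$ are non-negative, and they are positive when $\rho_1$ divides $k$. So $\hat G_2>0$.

b) $\rho_1=2$, $\rho_2=3$. Put $\xi_1=\xi_2=-1$. Since $\Pi<0$ on $(3,\rho_3)$, we have $\hat Y_k<0$ for $2\le k<\rho_3$. So $\hat G_3>0$.

c) The roots are $2,5,6$. Then $\hat G_3=2\xi_1^3/\Pi(4)$.

d) The roots are $3,4,5$. Then $\alpha_1=\alpha_2=y_0=0$, so $a_1$ is holomorphic and $a_2$ has at most a simple pole. Suppose that all $G_i$ vanish identically. Then (\ref{2}) has formal solutions $w_*+u$, where $w_*=y_1t^{-2}+y_2t^{-1}$ is fixed and $u$ is a power series with arbitrary $u(0)$ and $u'(0)$. By (\ref{2}), the principal part of $2w_*u+a_2u'$ does not depend on $u$. Varying $u(0)$ gives $w_*=0$. Varying $u'(0)$ then shows that $a_2$ is holomorphic, and (\ref{2}) shows that $a_6$ is holomorphic. So $z_0$ is regular, a contradiction. The claim is proved.

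Now consider the polynomials in $\xi$ of weight at most $k$ as functions on the given class, and estimate the dimension of this space. With at most two parameters, it is at most $(k+1)^2$. With three parameters and $\rho_1\rho_2\rho_3\ge61$, it is at most $k^3/366+3(k+1)^2$; here the first term is the volume of a simplex, and the second counts the monomials that omit a variable. In the remaining case we divide by a non-zero $G_i$, using a monomial order that refines the weight. Only monomials not divisible by the leading monomial of $G_i$ remain. As $\deg G_i\le60$, there are at most $60(k+1)^2$ of them.

Multiply the column $X$ of $\Delta$ by $t^{\wt X}$. All entries become holomorphic. In the solution rows of a given class, the coefficient of $t^k$ in each column is a fixed polynomial in $\xi$ of weight at most $k$. Let $H_k$ be the dimension of the subspace of $\C^n$ spanned by the coefficients of $1,t,\dots,t^k$ in the solution parts of all columns. Adding the estimates for the two classes, we get
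$$H_k\le k^3/366+61(k+1)^2 .$$
These subspaces increase with $k$. So after one constant invertible transformation of the solution rows, at least $n-H_k$ of them are $O(t^{k+1})$, for every $k$. Hence $t^\Omega\Delta$ has order at least $\sum_{k<M}(n-H_k)$. By (\ref{count}),
$$\ord_{z_0}\Delta\ge\sum_{k=0}^{M-1}(N_k-H_k-M-1)\ge\frac{M^2(M-1)^2}{87840}-62M^3>0 .$$

{\em Step 4. An estimate for valuations.} Let $K_0$ be the field generated over $\C(z)$ by the functions of $\mathcal G$ and their derivatives. Put $\Omega_0=\Omega-\sum_{j\in J}j$, so that $42<\Omega_0\le MN$. The next lemma deals both with irregular points and with the growth of $\Delta$.
\gap

\noindent
{\bf Lemma.} {\em Let $|\cdot|$ be a valuation of $K_0$ of any rank, written multiplicatively and trivial on $\C$. Suppose that $|g'|\le\tau|g|$ for all $g\in K_0$, where $\tau$ is an element of the value group. Put
$$R=\max\{\tau,|a_1|,|a_2|^{1/2},|a_6|^{1/6}\}.$$
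Then $|w_i|\le R^3$ and $|\Delta|\le(\tau^8/R^7)^{\Omega_0}$.}
\gap

{\em Proof}. If $|w_i|>R^3$, then $w_i^2$ is larger than every other term of (\ref{2}), which is impossible.

Extend the valuation to the algebraic closure of $K_0$, and let $\mathcal O$ be its ring. Choose $\epsilon$ with $|\epsilon|=1/R$, and put $\eta=\tau/R\le1$. Then $|\epsilon^{i+l}a_i^{(l)}|\le\eta^l$, and the points ${\bf x}_i=(\epsilon^3w_i,\epsilon^4w_i',\epsilon^5w_i'')$ lie in $\mathcal O^3$. Multiply the column $X$ by $\epsilon^{\wt X}$, and the row $\ell_j$ by $\epsilon^{-j}$. We obtain the determinant $\epsilon^{\Omega_0}\Delta$. Its entries lie in $\mathcal O$, and its solution rows are $(X({\bf x}_i))_X$. It suffices to prove that
\begin{equation}\label{goal}
|\epsilon^{\Omega_0}\Delta|\le\eta^{8\Omega_0}.
\end{equation}
This is clear if $\eta=1$. Assume that $\eta<1$. Then the images $\alpha_i$ of $\epsilon^ia_i$ in the residue field are not all zero.

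Put $k=16M$. Differentiation of (\ref{2}) gives $w^{(k)}=P[w]$, where $P$ is an isobaric polynomial of weight $k+3$ in the $x_i$ and $a_i^{(l)}$, with integer coefficients. Replacing $a_i^{(l)}$ by $\epsilon^{i+l}a_i^{(l)}$ in $P$, we get $P_\epsilon\in\mathcal O[x_0,x_1,x_2]$ with $P_\epsilon({\bf x}_i)=\epsilon^{k+3}w_i^{(k)}$. Consider the ideal
$$I=\bigl(x_1^k,\ x_2^k,\ (x_0^2+\epsilon^6a_6)^k,\ P_\epsilon\bigr)\subset\mathcal O[x_0,x_1,x_2].$$
Each generator has valuation at most $\eta^k$ at all ${\bf x}_i$; for the third one this follows from (\ref{2}). The quotient by $I$ is a finitely generated $\mathcal O$-module.

We estimate its dimension over the residue field. The reduction of $P_\epsilon$ is $V^kx_0$, where $V$ is the vector field
$$V=x_1\partial_0+x_2\partial_1+(x_0^2+\alpha_1x_2+\alpha_2x_1+\alpha_6)\partial_2,\qquad\partial_i=\partial/\partial x_i .$$
The reduction of $I$ vanishes only at the zeros $(a,0,0)$ of $V$, where $a^2=-\alpha_6$. The linear part $B$ of $V$ at such a point has the characteristic polynomial $\lambda^3-\alpha_1\lambda^2-\alpha_2\lambda-2a$, so it is not nilpotent. The linear part of $V^kx_0$ is $x_0\circ B^k$. It is not zero, for otherwise $x_i\circ B^k=x_0\circ B^{k+i}=0$ for $i=0,1,2$.

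Thus at each of at most two points, the reduced ideal contains a local coordinate and the $4k$-th power of the maximal ideal. Its codimension is therefore at most $2\binom{4k+1}{2}\le18k^2$. By Nakayama's lemma, the quotient by $I$ is generated by $18k^2=4608M^2$ elements.

It follows that the block of solution rows is a sum of two matrices over $\mathcal O$. The first has rank at most $4608M^2$, and the entries of the second have valuation at most $\eta^k$. Expand the determinant by linearity in these rows. Every non-zero term contains at least $n-4608M^2\ge N/2$ rows of the second matrix. So $|\epsilon^{\Omega_0}\Delta|\le\eta^{kN/2}=\eta^{8MN}$, which gives (\ref{goal}) and proves the Lemma.
\gap

{\em Step 5. Proof of the Proposition.} At an irregular point apply the Lemma to $|g|=2^{-\ord_{z_0}g}$ and $\tau=2$. Here $R\ge\tau^{7/6}$, so $|\Delta|\le R^{-\Omega_0/7}\le R^{-6}$, while $|g|\le R^6$ for $g\in\mathcal G$. At regular and Fuchsian points the functions of $\mathcal G$ have poles of order at most $6$. Together with Steps 2 and 3, this shows that
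\begin{equation}\label{ent}
\Delta\ \text{ and }\ g\Delta^6,\ g\in\mathcal G,\ \text{ are entire.}
\end{equation}

Put $T(r)=\sum_{g\in\mathcal G}T(r,g)$. Let $S(r)$ denote any quantity which is $O(\log^+T(r)+\log r)$ outside a set of finite measure, and let
$$\mathcal S=\{g\in K_0:m(r,g)=S(r)\}.$$
This is a ring containing $\C$. By the Lemma on the Logarithmic Derivative, it contains $g'/g$ for every non-zero $g\in K_0$. It is integrally closed in $K_0$, because a root of a monic polynomial is bounded by one plus the sum of the moduli of the coefficients. So $\mathcal S$ is an intersection of valuation rings of $K_0$.

Each of these valuations satisfies the hypothesis of the Lemma with $\tau=1$. The Lemma gives $|\Delta|\le1$ and $|g\Delta^6|\le1$ for $g\in\mathcal G$. Hence all functions in (\ref{ent}) belong to $\mathcal S$. Since they are entire,
$$T(r,g)\le T(r,g\Delta^6)+6T(r,\Delta)+O(1)=S(r),\qquad g\in\mathcal G .$$
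So $T(r)=S(r)$, and all functions of $\mathcal G$ are rational.

Now $K_0=\C(z)$, and $\Delta$ is a polynomial. Apply the Lemma once more, to $|g|=2^{-\ord_\infty g}$ and $\tau=1/2$. As $R\geq\tau$, it gives $|\Delta|\le\tau^{\Omega_0}<1$. So $\Delta$ vanishes at infinity, and $\Delta\equiv0$. This contradiction proves the Proposition.
\gap

{\em Step 6. There are no invariant surfaces.} Extend the differentiation to the algebraic closure $\bK$ of $K$. Extend it further to a derivation $\D$ of $\bK[x_0,x_1,x_2]$ by
$$\D x_0=x_1,\qquad\D x_1=x_2,\qquad\D x_2=x_0^2+a_1x_2+a_2x_1+a_6 .$$
It raises the weight and the degree by at most one, and $(\D F)[w]=(F[w])'$ for all solutions. We identify a solution $w$ with the point $(w,w',w'')\in\bK^3$. A variety is called invariant if $\D$ preserves its ideal.

Suppose that a non-constant polynomial $G$ divides $\D G$. The quotient has weight at most one, so it lies in $\bK$. Therefore the part of $G$ of top weight is annihilated by
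$$\D_0=x_1\partial_0+x_2\partial_1+x_0^2\partial_2 .$$
This is a linear condition with rational coefficients, so $\D_0$ has a non-constant isobaric first integral over $\C$. Each of its irreducible factors $\Phi$ is isobaric and divides $\D_0\Phi$. There are no monomials of weight one, so $\D_0\Phi=0$. Let $k=\wt\Phi$.

We now use Yoshida's argument with Kovalevskaya exponents \cite{Yo}. Put $\mathcal E=3x_0\partial_0+4x_1\partial_1+5x_2\partial_2$. The field $\D_0+\mathcal E$ vanishes at the point $(-60,180,-720)$, and its eigenvalues there are the roots of (\ref{ind}), namely $-1$, $\rho=(13+i\sqrt{71})/2$ and $\bar\rho$. The value of $\D_0$ at this point is a non-zero eigenvector for $-1$.

Since $[\mathcal E,\D_0]=\D_0$, the field $\mathcal E$ acts on the local first integrals of $\D_0$, which are functions of two coordinates. It acts as a vector field with a zero whose eigenvalues are $\rho$ and $\bar\rho$. There are no resonances, so by Poincar\'e's linearization theorem the coordinates can be chosen with $\mathcal E\xi_1=\rho\xi_1$ and $\mathcal E\xi_2=\bar\rho\xi_2$. Then $\mathcal E\Phi=k\Phi$ implies $\Phi={\rm const}\cdot(\xi_1\xi_2)^{k/13}$. An irreducible polynomial has no multiple local factors, so $k=13$. But the general isobaric polynomial of weight $13$ satisfies
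$$\D_0(\alpha x_0^3x_1+\beta x_0x_2^2+\gamma x_1^2x_2)=(3\alpha+\gamma)x_0^2x_1^2+(\alpha+2\beta)x_0^3x_2+(\beta+2\gamma)x_1x_2^2,$$
and this vanishes only for $\alpha=\beta=\gamma=0$. So no such $G$ exists.
\gap

{\em Step 7. There is at most one irreducible invariant curve. If it contains more than $12$ solutions, then $(\ref{2})$ has a family {\rm(i)} or {\rm(ii)}, which includes all of them except at most two.}

This step adapts the Fuchs--Poincar\'e theory of first order equations \cite{Mat}. Let $C$ be such a curve. Its function field $E$ is a differential field. The element $x=x_0$ of $E$ satisfies (\ref{2}), and $x_1=x'$, $x_2=x''$. In particular, $x\notin\bK$.

Take a place of $E$ with local parameter $\pi\in E$. The derivation extends termwise to $\bK((\pi))$. We call the place {\em horizontal} if $\ord\pi'\ge1$. At such a place differentiation does not decrease orders, so by (\ref{2}) $x$ has no pole there.

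At any other place, $\ord\pi'=1-m$ with $m\ge1$. Solving for the coefficients successively, we find a series $s$ of order $m$ with $s'=1$. Expand $x$ in powers of $s^{1/m}$. If $x$ has a pole, its leading term is $-60s^{-3}$, and $x=\phi$ because (\ref{ind}) has no positive roots. If $x$ has no pole, then all exponents are integers. Indeed, a term with the least non-integer exponent $\kappa$ would give a term of $x'''$ with exponent $\kappa-3$ which nothing in (\ref{2}) can cancel. In both cases $E\subset\bK((s))$, and so $m=1$.

We draw two conclusions. First, the derivation preserves the local ring of every place. Second, $x$ has exactly one pole $\mathfrak p$, and the ideal of $C$ consists of all $F$ with $F[\phi]=0$. So $C$ is unique. As $\phi\in K((s))$, both $C$ and $\mathfrak p$ are defined over $K$.

The monomials in $x_0,x_1,x_2$ are regular outside $\mathfrak p$, and have poles at $\mathfrak p$ of all orders $3,4,5,\dots$. Hence the genus of $C$ is at most $2$. Also, the coordinate ring has codimension at most $2$ in its normalization, so $C$ has at most two singular points.

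A solution which is a smooth point of $C$ is a horizontal place defined over $K$. Suppose that there are $11$ of them. Let $\mathfrak d$ be the sum of five, and let $\mathcal L$ be the Riemann--Roch space of $\mathfrak d$ over $K$. It is stable under differentiation. It generates $K(C)$, because $\mathfrak d$ is very ample. Evaluation at the other six places embeds $\mathcal L$ in $K^6$ and commutes with differentiation.

A subspace of $K^6$ stable under differentiation has a basis of constant vectors. Indeed, the derivatives of its reduced echelon basis vanish in the pivot positions, so they are zero. Thus $K(C)$ is generated over $K$ by elements with zero derivative. These generate a field which is linearly disjoint from $K$ over $\C$. Hence $K(C)$ is obtained by extension of scalars from the function field of a compact Riemann surface $\Gamma$, on which the derivation is zero.

The places of $K(C)$ of degree one are now the holomorphic maps $\C\to\Gamma$, and the horizontal ones are the constant maps. Since $\mathfrak p$ is not horizontal, it is a non-constant map. By Picard's theorem, $\Gamma$ is the sphere or a torus. So $\mathfrak p$ is given by a non-constant meromorphic or entire function $h$, respectively.

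Let $c$ be the standard coordinate on $\Gamma$. The functions with at most a triple pole at $\mathfrak p$ and no other poles have the $K$-basis $(h-c)^{-j}$, $0\le j\le3$, for the sphere. For a torus they have the basis $1$, $\wp(h-c)$, $\wp'(h-c)$. So $x$ has the form (i) or (ii). Its values at horizontal places are solutions, which proves the statement.
\gap

{\em Step 8. Counting.} Let $F$ be the square-free part, over $\bK$, of the polynomial in the Proposition. Its degree is at most $M/3$. By Step 6, $F$ and $\D F$ are coprime. Both vanish at all solutions. By B\'ezout's theorem, the solutions lie on irreducible curves whose degrees have sum less than $1.2\cdot10^{13}$.

Let $C$ be one of these curves, of degree $d$, and suppose that it is not invariant. Choose a coordinate $x_i$ which is not constant on $C$. For each $j\ne i$ there is an irreducible polynomial $F_j(x_i,x_j)$ of degree at most $d$ vanishing on $C$. These two polynomials generate the ideal of $C$ at its generic point. If both $\D F_j$ vanished on $C$, the curve would be invariant. So some $\D F_j$ does not vanish on $C$, although it vanishes at all solutions lying on $C$. There are therefore at most $d(d+1)$ such solutions.

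Summing over the non-invariant curves and using Step 7, we get fewer than $10^{27}$ exceptional solutions. Theorem 1 is proved.
\gap

{\em Proof of Theorem 2}. We may take $\nu=1$. Suppose that (\ref{1}) has a family (i) or (ii); for the moment $A$ may also be constant. Let $\sigma$ be the Weierstrass sigma function in case (ii). In case (i), put $\sigma(u)=u$ and $g_2=0$.

Let $z_0$ range over a small disc in which $A$, $h$, $f_j$ are holomorphic and $h'f_3\ne0$. For $c=h(z_0)$ the solution $w_c$ has a pole at $z_0$, and
\begin{equation}\label{lau}
w_c/120=t^{-3}-\beta t^{-2}+\gamma t^{-1}+k_0+k_1t+O(t^2),\qquad t=z-z_0 .
\end{equation}
The numbers $\beta,\gamma,k_0,k_1$ depend only on $b$ and $\mu$, because $A$ first affects the coefficient of $t^3$. Following \cite{CM}, introduce the operator
$$\mathcal B=\tfrac12D^3+\beta D^2+\gamma D,\qquad D=d/dz .$$
Then $\mathcal B\log t$ is the principal part of (\ref{lau}).

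The difference $w_c/120-\mathcal B\log\sigma(h-c)$ is a combination of $1$ and the first three derivatives of $\log\sigma$, evaluated at $h-c$. Its coefficients do not depend on $c$. It has no pole at $z_0$ when $c=h(z_0)$, for every $z_0$ in the disc. So the coefficients of the third, second and first derivatives vanish, and
\begin{equation}\label{rep}
w_c=120\bigl(\mathcal B\log\sigma(h-c)+f\bigr)
\end{equation}
with $f$ independent of $c$. In case (ii), $w_c$ contains no term with $\sigma'/\sigma$, so $\mathcal Bh=0$.

Let $q$ be $-1/2$ times the Schwarzian derivative of $h$. Then $\psi=(h-c)/\sqrt{h'}$ satisfies $\psi''=q\psi$. For $c=h(z_0)$ this gives
$$\frac{\psi'}{\psi}=\frac1t+\frac q3\,t+\frac{q'}4\,t^2+\Bigl(\frac{q''}{10}-\frac{q^2}{45}\Bigr)t^3+O(t^4),$$
with coefficients evaluated at $z_0$. Also $\log\sigma(u)=\log u-g_2u^4/240+O(u^6)$. Put $\tilde f=f+\frac12\mathcal B\log h'$. Comparing the coefficients of $t^0$ and $t^1$ in (\ref{lau}) and (\ref{rep}), we get
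$$\frac{q'}4+\frac{\beta q}3+\tilde f=k_0,\qquad\frac{3q''}{10}-\frac{q^2}{15}+\frac{\beta q'}2+\frac{\gamma q}3+\tilde f'-\frac{g_2h'^4}{20}=k_1 .$$
These identities hold in the disc, and hence in $\C$. Elimination of $\tilde f$ gives
\begin{equation}\label{q}
3q''+10\beta q'-4q^2+20\gamma q-3g_2h'^4=60k_1 .
\end{equation}
At a point where $h$ has local degree $k\ge2$, we have $q\sim(k^2-1)/(4t^2)$. Then (\ref{q}) forces $k^2=19$, which is impossible. So $h$ is locally univalent and $q$ is entire.

In case (i), equation (\ref{q}) and the Lemma on the Logarithmic Derivative give $2T(r,q)\le T(r,q)+O(\log^+T(r,q)+\log r)$ outside a set of finite measure. So $q$ is a polynomial, and comparison of degrees shows that it is constant. In case (ii), $h'$ has no zeros, and it has exponential type because $\mathcal Bh=0$. So $h'={\rm const}\cdot e^{\lambda z}$ and $q=\lambda^2/4$. In both cases $\tilde f$ is constant.

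In case (i) the family is now $120\,\mathcal B\log\psi+{\rm const}$, where $\psi$ runs over the non-zero solutions of $\psi''=q\psi$. In case (ii) with $\lambda=0$, it consists of the translates of an elliptic function. These families lie in $W$, and their non-constant members are all the translates of one function. So $A$ is constant for them.

There remains case (ii) with $\lambda\ne0$. Then $f$ is constant, and (\ref{q}) gives $g_2=0$, whence $g_3\ne0$. After rescaling the lattice and shifting $c$, we have $h=e^{\lambda z}$. After rescaling $z$ and $w$, we have $\lambda=1$. Formula (\ref{rep}) becomes
$$w_c=\delta-60v,\quad v=V+\kappa U,\quad U=e^{2z}\wp(e^z-c),\quad V=e^{3z}\wp'(e^z-c),$$
with constants $\delta$ and $\kappa$. From $U'=2U+V$, $V'=3V+6U^2$ and $V^2=4U^3-g_3e^{6z}$ we find
\begin{align*}
v'&=2\kappa U+(3+\kappa)V+6U^2,\\
v''&=4\kappa U+(9+5\kappa)V+(42+6\kappa)U^2+12UV,\\
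v'''&=8\kappa U+(27+19\kappa)V+(222+54\kappa)U^2+(144+12\kappa)UV\\
&\qquad+30V^2+18g_3e^{6z}.
\end{align*}
Equation (\ref{1}) says that
$$A=60\,(v'''+bv''+\mu v'+\delta v-30v^2)-\delta^2/2 .$$
The terms with $V^2$ cancel. As functions of $c$, the expressions $UV,U^2,V,U$ have poles of different orders. So the right side is independent of $c$ if and only if their four coefficients vanish. The first two conditions give
$$b=4\kappa-12,\qquad\mu=\kappa^2-25\kappa+47 .$$
The other two are
$$27+19\kappa+b(9+5\kappa)+\mu(3+\kappa)+\delta=0,\qquad\kappa(8+4b+2\mu+\delta)=0 .$$
If $\kappa\ne0$, elimination of $\delta$ gives $(\kappa+1)(\kappa-2)(\kappa-3)=0$. We obtain exactly the four listed cases, with $A=1080g_3e^{6z}-\delta^2/2$. The same computation shows that in these cases all $w_c$ are solutions. This proves Theorem 2.
\gap

\noindent
{\bf Conclusions and generalizations}.
\gap

In Theorem 1 the number of solutions takes over the role usually played by admissibility. The result has no analogue in second order: all solutions of $w''=6w^2+z$ are meromorphic, and they depend on two parameters. On the other hand, if the linear part has constant coefficients, the method works in every odd order.
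\gap

\noindent
{\bf Theorem 3.} {\em For every odd $p\ge3$ there is a number $B_p$ with the following property. Let $L$ be a monic linear differential operator of order $p$ with constant coefficients, and $A$ any meromorphic function. Then the equation
$$L(w)=w^2+A$$
has either at most $B_p$ meromorphic solutions, or a family of solutions
$$w_c=\sum_{j=0}^pf_j\,(h-c)^{-j}\qquad\text{or}\qquad w_c=f_0+\sum_{j=2}^pf_j\,\wp^{(j-2)}(h-c)$$
and at most $B_p$ others. Here $h$ and $f_j$ are as in Theorem 1, with $f_p\not\equiv0$.}
\gap

{\em Proof}. The polynomial $Q$ of Step 3 is now $(k-p)(k-p-1)\cdots(k-2p+1)$. Since $p$ is odd, $Q$ takes each non-zero value at most once on the integers. We have $Q(-1)=2Q(0)$, so the monic polynomial $Q-2Q(0)$, which replaces (\ref{ind}), has no positive rational roots. Thus there is a unique formal solution $\phi$ with a pole, and this pole has order $p$.

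We first show that all solutions satisfy one equation $F(w,w')=0$ with $F\in K[x_0,x_1]$ of weight at most $M$. Here $x_0,x_1$ have weights $p,p+1$, and $M$ is large in terms of $p$. Suppose not, and form $\Delta\not\equiv0$ as in Step 1, using only the monomials $x_0^ix_1^j$. Then $N$ and $n$ are of order $M^2$. Both $\Omega$ and the sum $\Sigma$ of the exponents $i$ are of order $M^3$.

If $u$ is the difference of two solutions, then their sum is $L(u)/u$. Using three solutions, we express each $w_i$ as a constant linear combination of such quotients. So the poles of $w_i$ have order at most $p$, and those of $A$ have order at most $2p$. Moreover $m(r,w_i)=S(r)$, whence $m(r,A)=S(r)$ and $m(r,\Delta)=S(r)$.

Step 2 applies wherever $A$ is holomorphic. At a pole of $A$, write $t^pw=\sum y_kt^k$ as in Step 3, and consider two cases.

{\em Case 1. The pole has order $2p$.} Then $y_0\ne0$, so each class has at most one parameter, and $H_k\le2(k+1)$. The order of $t^\Omega\Delta$ is at least a positive constant times $n^2$, which exceeds $\Omega$.

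{\em Case 2. The pole has order less than $2p$.} Then $y_0=Q(0)$ for at most one solution. All other solutions have $y_0=0$, and they share one principal part, which is not zero because $A$ has a pole. The difference $u$ of two of them is holomorphic and $L(u)/u$ has a pole, so $u(z_0)=0$. Let $w_1$ be one of these solutions. Replacing the monomials by $(x_0-w_1)^i(x_1-w_1')^j$ does not change $\Delta$. In all but at most $M+2$ rows, the entry in the column $(i,j)$ is then $O(t^i)$. In the remaining rows the entries have poles of order at most $M$. So $\ord_{z_0}\Delta\ge\Sigma-2M(M+2)>0$.

Thus $\Delta$ and $w_i\Delta^p$ are entire, and as in Step 5 all $w_i$ and $A$ are rational. The quotients $L(u)/u$ are then bounded at infinity. So all entries of $\Delta$ are bounded there, and $w_i'\to0$. More than $M+1$ columns involve $x_1$, so every term in the expansion of $\Delta$ tends to zero. Hence $\Delta\equiv0$, a contradiction.

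Let $G$ be an irreducible factor of $F$ over $\bK$. If $G$ does not involve $x_1$, it vanishes at no more than one solution. Otherwise $G$ and $\partial_1G$ have at most $M^2$ common zeros. For the other solutions of $G(w,w')=0$, differentiation expresses $w'',\dots,w^{(p-1)}$ as fixed rational functions of $w,w'$ of bounded degree. So all solutions lie on curves in $\bK^p$ whose total degree is bounded in terms of $p$.

Steps 7 and 8 now apply with $p$ in place of $3$. The coordinate ring of the invariant curve contains functions with poles of all orders $p,p+1,\dots$, so its genus and the number of its singular points are at most $p-1$. In Step 7 we take $2p-1$ places for $\mathfrak d$ and $2p$ places for the evaluation. This proves Theorem 3.
\gap

We do not know the best constant in Theorem 1. We also do not know whether Theorem 3 holds for even $p\ge4$, or for operators $L$ with arbitrary meromorphic coefficients when $p>3$.
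\gap

\noindent
{\bf Appendix}.
\gap

We use the notation and the following results of Nevanlinna theory \cite{Ha}.
\gap

\noindent
{\bf 1.} The proximity function $m(r,f)$ is the mean value of $\log^+|f|$ on $|z|=r$. For entire $f$ it equals the characteristic $T(r,f)$. Up to $O(1)$, both $m$ and $T$ are subadditive for sums and products, and $T(r,1/f)=T(r,f)$. If $\liminf T(r,f)/\log r<\infty$, then $f$ is rational.
\gap

\noindent
{\bf 2.} The Lemma on the Logarithmic Derivative states that for $f\not\equiv0$ and $k\geq1$,
$$m(r,f^{(k)}/f)=O(\log^+T(r,f)+\log r)$$
outside a set of finite measure. It implies $T(r,f')=O(T(r,f)+\log r)$ outside such a set. Consequently $T(r,g)=O(T(r)+\log r)$ in the same sense for every $g\in K_0$, as needed in Step 5.
\gap

\noindent
{\bf 3.} Picard's theorem states that every holomorphic map from $\C$ to a compact Riemann surface of genus at least two is constant.
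\gap

We also use the following algebraic facts; see \cite{AM} for the first two and \cite{Kol} for the third.
\gap

\noindent
{\bf 4.} A subring which is integrally closed in a field is the intersection of the valuation rings of this field that contain it. Every valuation extends to the algebraic closure.
\gap

\noindent
{\bf 5.} Nakayama's lemma: if a finitely generated module over a local ring has dimension $d$ after reduction to the residue field, then it is generated by $d$ elements.
\gap

\noindent
{\bf 6.} In a differential field extension of $K$, the field of elements with zero derivative is linearly disjoint from $K$ over $\C$.

\end{document}
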